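\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}}
{\enspace\vrule height5pt depth0pt width5pt\bigskip}

\def\X{{\mathcal X}}
\def\C{{\mathcal C}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\chis{\chi^{\rm s}_*}

\begin{document}
\title{The clustered chromatic number of graphs with an excluded immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\chi_*(\Delta)$ be the number of colors needed to color the graphs of maximum degree at most $\Delta$ with monochromatic components of bounded size.
Liu expressed the corresponding number for $H$-immersion free graphs in terms of $\chi_*$, up to an additive constant.
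We give an exact expression for every graph $H$.
We also prove that $\chi_*(\Delta)=\Delta/4+O(\Delta/\log\Delta)$, which closes the asymptotic gap left by Haxell, Szab\'o and Tardos and answers a question of Liu.
In particular, $(\frac14+o(1))t$ colors are necessary and sufficient for $K_t$-immersion free graphs.
Finally, we show that excluding $H$ only as a strong immersion costs at most one more color.
This proves a conjecture of Liu with the best possible constant.
\end{abstract}

\section{Introduction}

Graphs here are finite, and loops and parallel edges are permitted.
A vertex-coloring has {\it clustering $N$} if no monochromatic component has more than $N$ vertices.
The {\it clustered chromatic number} of a class of graphs is the least $k$ for which there is an $N$ such that each member of the class has a $k$-coloring with clustering $N$.
See \cite{wood} for a survey.

An {\it $H$-immersion} in a graph $G$ consists of an injection $\pi:V(H)\to V(G)$, whose values are the {\it branch vertices}, and edge-disjoint subgraphs $\pi(e)$ of $G$ for $e\in E(H)$.
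Here $\pi(e)$ is a path between the images of the ends of $e$, or a cycle through the image of the end of $e$ if $e$ is a loop.
The immersion is {\it strong} if $\pi(e)$ contains no other branch vertex.
Lescure and Meyniel \cite{lm} and Abu-Khzam and Langston \cite{al} proposed the analog of Hadwiger's conjecture for immersions.
Van den Heuvel and Wood \cite{hw} proved that two colors are enough for $K_t$-immersion free graphs if the monochromatic components only need to have bounded degree.
For clustered coloring, graphs of bounded degree are themselves an obstruction.

Let $\chi_*(H)$ and $\chis(H)$ be the clustered chromatic numbers of the graphs with no $H$-immersion and with no strong $H$-immersion, respectively.
For an integer $x\geq0$, let $\chi_*(x)$ be the clustered chromatic number of the graphs of maximum degree at most $x$.
We put $\chi_*(x)=0$ for $x<0$.
By work of Alon, Ding, Oporowski and Vertigan \cite{adov} and of Haxell, Szab\'o and Tardos \cite{hst},
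\begin{equation}\label{known}
\Big\lfloor\frac{x+6}{4}\Big\rfloor\leq\chi_*(x)\leq\Big\lceil\frac{x+1}{3}\Big\rceil\qquad(x\geq1),
\end{equation}
and the coefficient $\frac13$ can be lowered by a small positive constant when $x$ is large.
The closest earlier result on immersions is the following.

\begin{theorem}[Liu \cite{liu}]\label{liu}
Let $H$ have maximum degree $d\geq2$.
If just one vertex of $H$ has degree $d$, then $\chi_*(d-1)\leq\chi_*(H)\leq\max\{\chi_*(d-2)+1,4\}$.
Otherwise $\chi_*(d-2)+1\leq\chi_*(H)\leq\max\{\chi_*(d-1)+1,4\}$.
\end{theorem}

Our first result removes the gap for every $H$, including the graphs of small degree.

\begin{theorem}\label{main}
Let $d_1\geq d_2$ be the first two terms of the non-increasing degree sequence of a graph $H$, with $d_2=0$ if $H$ has one vertex.
If $H$ is a forest with $d_1\leq2$ and $d_2\leq1$, then $\chi_*(H)=1$.
In all other cases,
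$$\chi_*(H)=\max\{2,\ \chi_*(d_1-1),\ \chi_*(d_2-2)+1\}.$$
\end{theorem}

So $\chi_*(K_t)=\chi_*(t-3)+1$ for $t\geq3$.
By (\ref{known}), this equals $2$ for $3\leq t\leq4$, equals $3$ for $5\leq t\leq8$, and equals $4$ for $9\leq t\leq11$.
For large $t$, however, (\ref{known}) leaves even the leading coefficient undetermined, and Liu \cite[Question 6.1]{liu} asked for the limit of $\chi_*(x)/x$.
Our second result shows that the limit is $\frac14$.

\begin{theorem}\label{quarter}
There is an absolute constant $c$ such that, for all positive integers $J$ and $\Delta$, every graph of maximum degree at most $\Delta$ has a coloring with clustering $2^J$ that uses at most $(\frac14+\frac cJ)\Delta+16^J$ colors.
\end{theorem}

Taking $J=\lfloor\frac18\log_2\Delta\rfloor$ and using (\ref{known}) and Theorem \ref{main}, we obtain the following.

\begin{corollary}
For $d\geq2$ we have $\chi_*(d)=d/4+O(d/\log d)$, and $\chi_*(H)=d/4+O(d/\log d)$ for every graph $H$ of maximum degree $d$.
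The implied constants are absolute.
\end{corollary}

Liu \cite[Conjecture 6.3]{liu} also conjectured that $\chis(H)-\chi_*(H)$ is bounded by an absolute constant.
Call a set of vertices of $H$ {\it linear} if it has an ordering $v_1,\dots,v_p$ such that, whenever $a<b<c$, every path of $H$ from $v_a$ to $v_c$ contains $v_b$.
Let $d^*(H)$ be the least integer $j\geq0$ such that the vertices of degree greater than $j$ form a linear set.

\begin{theorem}\label{strong}
Let $H$ have maximum degree $d\geq1$. Then
$$\chis(H)\leq\max\{\chi_*(d-2)+1,\ \chi_*(d^*(H)-3)+2\}.$$
Equality holds if $d\geq2$ and at least two vertices of $H$ have degree $d$.
\end{theorem}

\begin{corollary}\label{plusone}
For every graph $H$, $\chi_*(H)\leq\chis(H)\leq\chi_*(H)+1$.
\end{corollary}

Theorem \ref{strong} gives $\chis(K_t)=\chi_*(t-4)+2$ for $t\geq3$.
Thus $\chis(K_4)=3$ while $\chi_*(K_4)=2$, and Corollary \ref{plusone} is sharp.

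We comment on the sources of our methods.
The lower bounds in Theorems \ref{main} and \ref{strong} use the constructions of \cite{liu}, with different parameters.
The strategy of coloring the torsos of a tree-cut decomposition also comes from \cite{liu}.
Our Lemma \ref{glue} extends the lemma used there for this purpose, by a different and shorter argument.
Lemma \ref{star} is a variant of packing results of Marx and Wollan \cite{mw} and of Dvo\v{r}\'ak and Klimo\v{s}ov\'a \cite{dk}, and the use of clique minors in line graphs follows \cite{mw}.
Theorem \ref{quarter} is proved by a random process with compensating weights, in the tradition of Johansson's method (see \cite{mr}) and related to Shearer's induction \cite{shearer,ms}.
Lowering the maximum degree by repeatedly sampling color classes is a known device, used recently in \cite{three}.
The new ingredient is the choice of small sets in Lemma \ref{rates}.

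Section \ref{sec:not} fixes notation.
Section \ref{sec:deg} proves Theorem \ref{quarter} and is independent of the later sections.
Section \ref{sec:glue} reduces our coloring problems to highly connected graphs, and Section \ref{sec:bdd} treats immersion-free graphs of bounded degree.
Theorems \ref{main} and \ref{strong} are proved in Sections \ref{sec:main} and \ref{sec:strong}.
Section \ref{sec:rem} records what remains open.

\section{Notations}\label{sec:not}

Loops do not affect colorings, so {\it the graphs that we color are assumed to be loopless}.
For $U\subseteq V(G)$, let $\delta(U)=\delta_G(U)$ be the set of edges with exactly one end in $U$.
We use the standard inequality
\begin{equation}\label{posi}
|\delta(U\setminus W)|+|\delta(W\setminus U)|\leq|\delta(U)|+|\delta(W)|.
\end{equation}
Two vertices are {\it $j$-edge-connected} if $j$ edge-disjoint paths join them.
Both immersion relations are transitive.
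In particular, if $H'$ is obtained from $H$ by subdividing each loop once, then a graph with no (strong) $H$-immersion has no (strong) $H'$-immersion.

A {\it tree-cut decomposition} \cite{wollan} of $G$ is a pair $(T,\X)$, where $T$ is a tree and $\X=(X_t:t\in V(T))$ is a partition of $V(G)$ into possibly empty {\it bags}.
For a subtree $S$ of $T$, write $X_S$ for the union of its bags.
The {\it adhesion set} of $e\in E(T)$ is $\delta(X_S)$, where $S$ is a component of $T-e$, and the {\it adhesion} is the largest size of an adhesion set.
The {\it torso} $G_t$ arises from $G$ by identifying $X_S$ to a {\it peripheral vertex} for each component $S$ of $T-t$, and deleting loops.

Deleting a maximal stable set lowers the maximum degree, so $\chi_*(x)\leq\chi_*(x-1)+1$ for every integer $x$.
We will often use the following two facts.

\begin{lemma}\label{easy}
Adding $r$ edges to a colored graph multiplies the clustering by at most $r+1$.
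The same holds for recoloring a set of vertices that is incident with at most $r$ edges.
\end{lemma}

\begin{pf}
A new monochromatic component is a union of at most $r+1$ old ones.
For the second statement, delete the $r$ edges, recolor, and put the edges back.
\end{pf}

\begin{theorem}[\cite{adov}]\label{twcol}
Every graph has a $2$-coloring whose clustering is bounded by a function of its tree-width and its maximum degree.
\end{theorem}

\section{Graphs of bounded maximum degree}\label{sec:deg}

In this section graphs are simple, and $N[v]=N(v)\cup\{v\}$ is the closed neighborhood of $v$.
We first sketch the proof of Theorem \ref{quarter}.

The color classes will be samples of a random set $S$ that induces small components and contains each vertex with probability about $4/\Delta$.
We grow $S$ in rounds.
Each round adds a sparse random family of small sets, discards their neighbors, and raises the weights of the surviving vertices to compensate.
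What we lose is governed by the correlation between the survival of a vertex $w$ and that of its neighbors.
Suppose that a neighbor $v$ of $w$ shares a fraction $a$ of its neighborhood with $w$.
If $v$ is added by itself, its contribution to this correlation is proportional to $a$.
Instead, we add $v$ together with many other neighbors of a random vertex $u\in N[v]$.
When $u\in N[w]$, the added set typically contains many neighbors of $w$ but discards $w$ only once, so the cost per vertex is negligible.
This replaces $a$ by $a(1-a)\leq\frac14$.

Fix a large integer $J$, and put $\tau=1/J$.
For nonnegative vertex weights $q$, write $q(U)=\sum_{v\in U}q(v)$, and define
$$D(v)=q(N[v]),\qquad \phi(v)=q(v)\max\{2-D(v),0\}.$$
For a nonnegative function $\mu$ on the nonempty subsets of $V(G)$, let $\beta(v)$ be the sum of $\mu(C)$ over the sets $C$ containing $v$.
Let $\kappa(w,w')$ be the sum of $\mu(C)$ over the sets $C$ meeting both $N[w]$ and $N[w']$, and let $\kappa(w)=\kappa(w,w)$.

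\begin{lemma}\label{rates}
Suppose that $0<q(v)\leq\tau2^{-J}$ and $D(v)\leq2$ for every $v\in V(G)$.
Then there is a function $\mu$ as above, supported on subsets of closed neighborhoods of size at most $2^J$, such that every vertex $w$ satisfies
\begin{enumerate}
\item $(1-\tau)\phi(w)\leq\beta(w)\leq\phi(w)$,
\item $\kappa(w)\leq4$, and
\item $\sum_{w'\in N[w]}q(w')\kappa(w,w')\leq\frac14D(w)+64\tau$.
\end{enumerate}
Moreover, $\mu(C)$ is determined by the weighted graph within distance $3$ of $C$.
\end{lemma}

\begin{pf}
Put $b(v)=2-D(v)$, so that $0\leq b(v)\leq2$ and $b(v)D(v)\leq1$.
Define
$$p(v)=\tfrac18q(v)b(v)^2,\qquad s(v)=q(v)b(v)\big(1-b(v)D(v)\big).$$
Then $p(N[u])\leq D(u)/2\leq1$ for every vertex $u$.
Throughout the proof, $m$ ranges over $\{2,4,\dots,2^J\}$.
Let $C_{u,m}$ be the set of vertices picked in $m$ independent trials, where a trial picks each $v\in N[u]$ with probability $p(v)$ and picks nothing with the remaining probability.
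Put $r(u,m)=8\tau q(u)/m$.
For nonempty $C$, let
$$\mu(C)=\sum_{u,m}r(u,m)\Pr(C_{u,m}=C),$$
with the additional term $s(v)$ when $C=\{v\}$.
The assertions about the support and the locality of $\mu$ are immediate.

If $w\in N[u]$, then $\Pr(w\in C_{u,m})=1-(1-p(w))^m$.
This lies between $(1-\tau)mp(w)$ and $mp(w)$, because $mp(w)\leq\tau$.
Since
$$s(w)+\sum_{u\in N[w]}\sum_m r(u,m)mp(w)=s(w)+8D(w)p(w)=\phi(w),$$
Statement 1 holds.
Statement 2 follows from $\kappa(w)\leq\sum_{v\in N[w]}\beta(v)\leq2D(w)$.

For Statement 3, put $f_u(x)=p(N[u]\cap N[x])$ and $g_{u,m}(x)=\min\{1,mf_u(x)\}$.
The probability that $C_{u,m}$ meets $N[x]$ is at most $g_{u,m}(x)$.
The probability that it meets both $N[w]$ and $N[w']$ is at most
\begin{equation}\label{both}
g_{u,m}(w)g_{u,m}(w')+m\,p(N[u]\cap N[w]\cap N[w'])\cdot{\bf 1}[mf_u(w)<1].
\end{equation}
Indeed, if one of the two values of $g_{u,m}$ is $1$, then the first term suffices.
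Otherwise the two terms bound the probabilities that the two neighborhoods are hit by different trials and by the same trial.
We estimate the contributions of these terms to the sum in Statement 3.

For any $f>0$ we have $\sum_m\min\{mf,1/(mf)\}\leq4$.
So for every vertex $x$,
$$\sum_{u,m}r(u,m)g_{u,m}(x)^2\leq32\tau\sum_uq(u)f_u(x)=32\tau\sum_{v\in N[x]}p(v)D(v)\leq16\tau,$$
where we used $p(v)D(v)\leq q(v)/4$.
By the Cauchy--Schwarz inequality, the first term of (\ref{both}) contributes at most $16\tau D(w)\leq32\tau$.

Now fix $w$, and put $a(v)=q(N[v]\cap N[w])$.
For every $u$,
$$\sum_{w'\in N[w]}q(w')\,p(N[u]\cap N[w]\cap N[w'])=\sum_{v\in N[u]\cap N[w]}p(v)a(v)\leq2f_u(w).$$
Also $\sum_mf_u(w){\bf 1}[mf_u(w)<1]\leq\sum_m1/m\leq1$.
Hence the second term of (\ref{both}), summed over $u\in N[w]$, contributes at most $16\tau D(w)\leq32\tau$.
Summed over $u\notin N[w]$, it contributes at most
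$$8\sum_{v\in N[w]}p(v)a(v)\,q(N[v]\setminus N[w])=\sum_{v\in N[w]}q(v)b(v)^2a(v)\big(D(v)-a(v)\big).$$
Finally, the additional terms $s(v)$ contribute $\sum_{v\in N[w]}s(v)a(v)$.
These last two contributions add up to
$$\sum_{v\in N[w]}q(v)\cdot b(v)a(v)\big(1-b(v)a(v)\big)\leq\tfrac14D(w).$$
Statement 3 follows.
\end{pf}

\begin{lemma}\label{sample}
There are absolute constants $c_0$ and $J_0$ with the following property.
If $J\geq J_0$, $\Delta\geq16^J$, and $G$ has maximum degree at most $\Delta$, then there is a random set $S\subseteq V(G)$ such that
\begin{enumerate}
\item every component of $G[S]$ has at most $2^J$ vertices,
\item $\Pr(w\in S)\geq(4-c_0\tau)/\Delta$ for every vertex $w$,
\item $\E\,|S\cap N(x)|^2\leq8^J$ for every vertex $x$, and
\item $S$ is a function of independent random variables indexed by $V(G)$, and the event $w\in S$ depends only on those within distance $J^2$ of $w$.
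\end{enumerate}
\end{lemma}

\begin{pf}
Let $R=\lceil4J\ln J\rceil$, and let $q_0$ be the constant weight $1/(\Delta+1)$.
Write $D_i$ and $\phi_i$ for the functions associated with weights $q_i$.
For $i=0,\dots,R-1$, perform the following round.
\begin{itemize}
\item Let $G_i$ be induced by the vertices $v$ with $q_i(v)>0$ and $D_i(v)\leq2$.
Apply Lemma \ref{rates} to $G_i$ and $q_i$ to obtain $\mu$, and hence $\beta$ and $\kappa$.
\item Activate each set $C$ independently with probability $1-e^{-\tau\mu(C)}$.
\item Put $w$ into $S$ if exactly one activated set meets $N[w]$ and this set contains $w$.
\item If $w\in V(G_i)$ and no activated set meets $N[w]$, let $q_{i+1}(w)=q_i(w)e^{\tau\kappa(w)-\tau/4}$.
Otherwise let $q_{i+1}(w)=0$.
\end{itemize}
Inductively $q_i\leq e^{4\tau i}q_0\leq eJ^{16}/\Delta\leq\tau2^{-J}$, so Lemma \ref{rates} is applicable.

A vertex put into $S$ has weight zero in all later rounds, and so do its neighbors.
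Adjacent vertices put into $S$ in the same round belong to the same activated set.
This proves Statement 1.
To implement the activations, use an independent uniform random variable for each round and each nonempty subset of a closed neighborhood in $G$, and assign it to a vertex of that subset.
In each round, information travels a distance bounded by an absolute constant.
Since $R=o(J^2)$, Statement 4 holds.

For Statement 2, condition on the rounds before round $i$, and let $w\in V(G_i)$.
Let $\bar D=q_i(N[w]\cap V(G_i))$ and $\bar\phi=q_i(w)(2-\bar D)$, so that $\bar\phi\geq\phi_i(w)$.
For $w'\in V(G_i)$, the probability that no activated set meets $N[w]\cup N[w']$ is $\exp(-\tau(\kappa(w)+\kappa(w')-\kappa(w,w')))$.
Thus
$$\E\,q_{i+1}(w)=e^{-\tau/4}q_i(w),\qquad \E\,q_{i+1}(w)q_{i+1}(w')=e^{-\tau/2}q_i(w)q_i(w')e^{\tau\kappa(w,w')},$$
also when $w'=w$.
Since $e^{\tau\kappa}\leq1+\tau\kappa+16\tau^2$ for $0\leq\kappa\leq4$, Lemma \ref{rates} gives
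$$\E\,q_{i+1}(w)D_{i+1}(w)\leq e^{-\tau/2}q_i(w)\big((1+\tau/4)\bar D+96\tau^2\big)\leq e^{-\tau/4}q_i(w)(\bar D+96\tau^2).$$
Consequently
$$\E\,q_{i+1}(w)\leq e^{-\tau/4}q_i(w),\qquad \E\,\phi_{i+1}(w)\geq e^{-\tau/4}\big(\phi_i(w)-96\tau^2q_i(w)\big).$$
The conditional probability that $w$ enters $S$ in round $i$ is
$$\sum_{C\ni w}(e^{\tau\mu(C)}-1)e^{-\tau\kappa(w)}\geq\tau e^{-4\tau}\beta(w)\geq\tau(1-5\tau)\phi_i(w).$$
These three bounds also hold when $w\notin V(G_i)$, since then $\phi_i(w)=q_{i+1}(w)=0$.

Now remove the conditioning.
As $\phi_0\geq q_0$, induction gives $\E\,\phi_i(w)\geq e^{-i\tau/4}(1-96\tau^2i)q_0$.
A vertex enters $S$ at most once, so
$$\Pr(w\in S)\geq\frac{1-5\tau}{\Delta+1}\sum_{i=0}^{R-1}\tau e^{-i\tau/4}(1-96\tau^2i)\geq\frac{4-O(\tau)}{\Delta}.$$
Here we used $\sum_{i<R}\tau e^{-i\tau/4}\geq4(1-\tau)$ and $\sum_{i\geq0}\tau^3ie^{-i\tau/4}\leq16\tau$.
This proves Statement 2.

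Let $Y_i$ count the sets that are activated in round $i$ and meet $N(x)$.
Given the earlier rounds, $Y_i$ is a sum of independent indicators with mean at most $2\tau q_i(N(x))\leq J^{16}$.
So $\E\,Y_i^2\leq2J^{32}$.
Since $|S\cap N(x)|\leq2^J\sum_iY_i$, we get $\E\,|S\cap N(x)|^2\leq4^J\cdot2R^2J^{32}\leq8^J$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{quarter}]
By enlarging $c$ and using a proper $(\Delta+1)$-coloring, we may assume that $J$ is sufficiently large.
Suppose first that $\Delta\geq16^J$.
Put
$$k=\lceil\tau\Delta\rceil,\qquad\nu=4-(c_0+20)\tau,\qquad\ell=k(\nu-\tau).$$
Take independent samples $S_1,\dots,S_k$ from Lemma \ref{sample}.
For a vertex $x$, let $U_i=N(x)\setminus(S_1\cup\dots\cup S_i)$ and $Y_i=|S_i\cap U_{i-1}|$.
Let $B_x$ be the event $|U_k|>\Delta-\ell$.

Condition on $S_1,\dots,S_{i-1}$, and suppose that $|U_{i-1}|>\Delta-\ell$.
Since $\Delta-\ell\geq(1-5\tau)\Delta$, we have $\E\,Y_i\geq\nu$.
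Also $\E\,Y_i^2\leq8^J$.
With $\lambda=\tau8^{-J}$, this gives
$$\E\,e^{-\lambda Y_i}\leq1-\lambda\nu+\tfrac12\lambda^28^J\leq e^{-\lambda(\nu-\tau/2)}.$$
On $B_x$, every $U_i$ has more than $\Delta-\ell$ elements, and $\sum_iY_i<\ell$.
Taking conditional expectations one sample at a time, we obtain
$$\Pr(B_x)\leq e^{\lambda\ell}e^{-\lambda k(\nu-\tau/2)}=e^{-\lambda k\tau/2}\leq\exp\big(-\Delta^{1/4}/(2J^3)\big).$$
Each $B_x$ is mutually independent of all but at most $\Delta^{2J^2+4}$ of the other events.
As $J\leq\log_2\Delta$ and $J$ is large, the Lov\'asz Local Lemma shows that some outcome avoids every $B_x$.

For this outcome, give each vertex of $S_1\cup\dots\cup S_k$ the least $i$ with $S_i$ containing it.
This uses $k$ colors, has clustering $2^J$, and leaves an uncolored graph of maximum degree at most $\Delta-k(\nu-\tau)$.
Repeat with new colors and the new degree bound until that bound is below $16^J$, and then color the rest properly.
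The total number of colors is at most $\Delta/(\nu-\tau)+16^J$, as required.
\end{pf}

\section{Gluing colorings of torsos}\label{sec:glue}

Call a class $\C$ of graphs {\it robustly $k$-colorable} if for every $s$ there is an $N$ such that, for each $G\in\C$ and each set $Z$ of at most $s$ vertices of $G$, some $k$-coloring of $G$ with clustering $N$ is constant on $Z$.
By Lemma \ref{easy}, a class of bounded maximum degree that is $k$-colorable with bounded clustering is robustly $k$-colorable.

\begin{lemma}\label{glue}
Let $k\geq2$ and $\eta\geq0$, and let $\C$ be robustly $k$-colorable.
Then the graphs that have a tree-cut decomposition of adhesion at most $\eta$ with all torsos in $\C$ form a robustly $k$-colorable class.
\end{lemma}

\begin{pf}
We may assume that $s\geq\max\{2\eta,1\}$.
Let $N$ be the clustering that $\C$ provides for $s$, and put
$$N'=(2(2s+6)\eta+1)N,\qquad N_1=sN',\qquad N''=(2\eta N_1+1)N',\qquad N_2=N_1N''.$$
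Let $(T,\X)$ be a decomposition of $G$ as in the statement.
Call a subtree $S$ of $T$ {\it thin} if at most two edges of $T$ have exactly one end in $S$.
Since $T$ is thin, the following claim implies the lemma.

\medskip
\noindent{\bf Claim:} Let $S$ be thin, let $Z\subseteq X_S$ with $|Z|\leq s$, and let $a$ be a color.
Then $G[X_S]$ has a $k$-coloring with clustering $N_2$ in which $Z$ has color $a$ and the monochromatic components meeting $Z$ have at most $N_1$ vertices altogether.

\medskip
\noindent{\bf Proof of Claim:}
We use induction on $|V(S)|$.
Choose a nonempty set $R_0$ of at most $s+2$ nodes of $S$ that contains each node whose bag meets $Z$ and each node with a neighbor outside $S$.
Obtain $R$ by adding to $R_0$ the nodes of degree at least three in the smallest subtree containing $R_0$.
Then $|R|\leq2s+6$.
Each component $S'$ of $S-R$ has one or two neighbors in $T$, and they lie in $R$.
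Call $S'$ {\it pendant} in the first case and {\it linking} in the second.
In both cases $S'$ is thin.

Obtain $Q$ from $G[X_S]$ by identifying each nonempty $X_{S'}$ to a vertex $y_{S'}$ and deleting loops.
Each $y_{S'}$ has degree at most $2\eta$.
For $t\in R$, let $Q_t$ be the subgraph of $Q$ induced by $X_t$ and the vertices $y_{S'}$ with $S'$ pendant and adjacent to $t$.
The graphs $Q_t$ are disjoint, and $Q_t$ is a subgraph of the torso $G_t$.
An edge of $Q$ in no $Q_t$ belongs to the adhesion set of an edge of $T$ that joins a node of $R$ to another node of $R$ or to a linking component.
There are at most $2|R|$ such edges of $T$.

Color each $Q_t$ with clustering $N$ so that $Z\cap X_t$ has color $a$, and color the rest of $Q$ arbitrarily.
By Lemma \ref{easy}, this coloring of $Q$ has clustering $N'$.
The monochromatic components meeting $Z$ have at most $N_1$ vertices in total.
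Recolor every vertex $y_{S'}$ in these components with a color other than $a$.
The clustering is now at most $N''$, and the monochromatic components meeting $Z$ contain no vertex $y_{S'}$ and still have at most $N_1$ vertices in total.

Apply the induction hypothesis to each $S'$, prescribing the color of $y_{S'}$ on the at most $2\eta$ vertices of $X_{S'}$ that are incident with $\delta_G(X_{S'})$.
Together with the colors of the bags of $R$, this colors $G[X_S]$, and the monochromatic components meeting $Z$ are the same as in $Q$.
A monochromatic component inside one $X_{S'}$ has at most $N_2$ vertices.
Any other one maps onto a connected monochromatic subgraph of $Q$, and has at most $N_1$ vertices in each $X_{S'}$.
So it has at most $N_1N''=N_2$ vertices.
\end{pf}

A graph is {\it $\theta$-tight} if any two distinct vertices $u,v$ are $\min\{\deg u,\deg v,\theta\}$-edge-connected.
The next proof uses the observation, found in \cite{wollan,dw}, that contracting one side of a minimum cut gives a strongly immersed graph.

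\begin{lemma}\label{tight}
Let $k\geq2$ and $\theta\geq0$.
Let $\C$ be a class of loopless graphs that contains every loopless graph strongly immersed in one of its members.
If the class of $\theta$-tight members of $\C$ is robustly $k$-colorable, then so is $\C$.
\end{lemma}

\begin{pf}
Every graph is $0$-tight.
By Lemma \ref{glue}, it suffices to show for each $j\geq1$ that a $(j-1)$-tight graph $G$ has a tree-cut decomposition of adhesion less than $j$ whose torsos are $j$-tight and strongly immersed in $G$.

Take a Gomory--Hu tree \cite{gh} of $G$.
This is a tree on $V(G)$ such that deleting any of its edges $uv$ divides $V(G)$ into the two sides of a minimum $u$--$v$ edge-cut of $G$.
Contract the tree edges whose cuts have size at least $j$.
The result is a tree-cut decomposition of adhesion less than $j$ in which any two vertices of a bag are $j$-edge-connected.

Consider a torso $G_t$.
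For $y\in X_t$, put $\pi(y)=y$.
A peripheral vertex $y$ comes from a set $A_y$ such that $\delta(A_y)$ is a minimum cut between some vertex $\pi(y)\in A_y$ and some vertex of $X_t$.
By Menger's theorem, there are edge-disjoint paths from $\pi(y)$ that end with the distinct edges of $\delta(A_y)$ and otherwise stay in $G[A_y]$.
These paths extend $\pi$ to a strong immersion of $G_t$ in $G$.
In particular $\deg_{G_t}y\leq\deg_G\pi(y)$ for every $y\in V(G_t)$.
Identifying vertices does not decrease edge-connectivity, so $G_t$ is $(j-1)$-tight.
Its vertices of degree at least $j$ lie in $X_t$, so it is $j$-tight.
\end{pf}

\section{Excluded immersions and bounded degree}\label{sec:bdd}

From now on, ``bounded'' means bounded in terms of $H$ and the parameters under discussion, independently of $G$.
This section proves the following.

\begin{theorem}\label{bdd}
Let $H$ have maximum degree at most $d$, and let $\theta$ be a positive integer.
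The graphs of maximum degree at most $\theta$ with no strong $H$-immersion are $\max\{2,\chi_*(d-1)\}$-colorable with bounded clustering.
\end{theorem}

We need three known results.
The first is the bound on the number of important cuts.

\begin{theorem}[\cite{marx,cll}]\label{important}
Let $X\subseteq V(G)$, $a\in V(G)\setminus X$ and $p\geq0$.
Among the sets $W\subseteq V(G)\setminus X$ such that $a\in W$, $G[W]$ is connected and $|\delta(W)|\leq p$, at most $4^p$ are maximal under inclusion.
\end{theorem}

\begin{theorem}[{Robertson and Seymour \cite[Section 5]{rs13}}]\label{link}
Let $Z$ be a set of $2p$ vertices of a graph $L$, and let $L_1,\dots,L_{4p}$ be disjoint connected subgraphs of $L$, any two of which are joined by an edge.
Suppose that no separation $(M,M')$ of $L$ of order less than $2p$ has $Z\subseteq M$ and $V(L_i)\subseteq M'\setminus M$ for some $i$.
Then for every partition of $Z$ into pairs, there are disjoint paths of $L$ joining the pairs.
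\end{theorem}

We use {\it walls} and their {\it diagonal vertices} as defined in \cite{cdks}.
A wall has maximum degree three, its diagonal vertices have degree three, and a subdivision of a wall is a wall.
By the grid theorem \cite{rs5}, a graph of sufficiently large tree-width contains a wall with any prescribed number of diagonal vertices.

\begin{theorem}[{Chudnovsky, Dvo\v{r}\'ak, Klimo\v{s}ov\'a and Seymour \cite[1.5]{cdks}}]\label{grid}
For every $g\geq2$ there is a $b$ such that the following holds.
If $S$ is a set of at least $b$ diagonal vertices of a wall in $G$ that are pairwise $4$-edge-connected in $G$, then $G$ has an immersion of the $g\times g$ grid with all branch vertices in $S$.
\end{theorem}

For disjoint $A,X\subseteq V(G)$, say that $A$ is {\it $j$-linked} to $X$ if there are $j|A|$ edge-disjoint paths, $j$ of them starting at each vertex of $A$, such that each path meets $A$ exactly in its first vertex and meets $X$ exactly in its last vertex.

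\begin{lemma}\label{star}
For all positive integers $j,n,t,\theta$ there is an $f$ such that the following holds.
Let $X_1,\dots,X_t$ be nonempty subsets of $V(G)$, and let $Y$ be a set of pairwise $j$-edge-connected vertices of degree at most $\theta$.
Then one of the following holds.
\begin{enumerate}
\item Some $A\subseteq Y$ with $|A|=n$ is $j$-linked to every $X_i$ that is disjoint from $A$.
\item $Y$ is covered by at most $f$ sets $W$ with $|\delta(W)|\leq f$, each of which either consists of one vertex of $Y$ or is disjoint from some $X_i$.
\end{enumerate}
If $t=1$ and $Y\cap X_1=\emptyset$, then Statement 2 gives at most $f^2$ edges whose deletion separates $Y$ from $X_1$.
\end{lemma}

\begin{pf}
Put $n'=n(2t\theta+1)$.
Call $A\subseteq Y$ {\it free} if $|\delta(W)|\geq j|W\cap A|$ for every set $W$ that is disjoint from some $X_i$.
Choose a maximal free set $A$ subject to $|A|\leq n'$.

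Suppose that $|A|=n'$.
For each $i$, Menger's theorem gives a system of edge-disjoint paths to $X_i$, with $j$ paths from each vertex of $A\setminus X_i$.
End each path at its first vertex in $X_i$.
For distinct $a,a'\in A$, draw an arc from $a$ to $a'$ if $a'$ lies on a path from $a$ in one of these systems.
All in-degrees are at most $t\theta$.
So the underlying graph is $2t\theta$-degenerate and has a stable set of size $n$.
This set satisfies Statement 1.

Suppose that $|A|<n'$, and let $y\in Y\setminus A$.
Some set $W_y$ disjoint from some $X_i$ satisfies $|\delta(W_y)|<j|W_y\cap(A\cup\{y\})|\leq jn'$.
By passing to a component, we may assume that $G[W_y]$ is connected.
Since $A$ is free, $y\in W_y$.
If $W_y\cap A=\emptyset$ for some $y$, then $|\delta(W_y)|<j$, so $Y\subseteq W_y$ and Statement 2 holds.
Otherwise apply Theorem \ref{important}, with $p=jn'$, to every $X_i$ and every $a\in A\setminus X_i$.
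The resulting maximal sets number at most $tn'4^{jn'}$ and cover every $W_y$.
Together with the single vertices of $A$, they satisfy Statement 2.
\end{pf}

\begin{lemma}\label{cutoff}
Let $H$ be loopless with maximum degree at most $d$, where $d\geq1$, and let $\theta\geq1$.
There is an $f\geq\theta$ such that the following holds.
Let $G$ have maximum degree at most $\theta$ and no strong $H$-immersion, and let $Y$ be a set of pairwise $d$-edge-connected vertices of $G$.
For every immersion of the $g\times g$ grid in $G$ with $g>f$, some $U\subseteq V(G)\setminus Y$ with $|\delta(U)|\leq f$ contains all but at most $f$ of the branch vertices.
\end{lemma}

\begin{pf}
Put $h=|V(H)|$ and $t=h\theta+4|E(H)|$.
Let $f_0$ be given by Lemma \ref{star} for $d,h,t,\theta$, and let $f=\max\{t,f_0^3\}$.
For $1\leq i\leq t$, let $B_i$ be the union of the images of the $i$th row and the $i$th column of the grid.
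These subgraphs are connected and edge-disjoint, and any two share a vertex.
Apply Lemma \ref{star} with $X_i=V(B_i)$.

Suppose that Statement 1 holds with a set $A$, and identify $V(H)$ with $A$.
Each vertex lies in at most $\theta$ of the $B_i$, so at least $4|E(H)|$ of them avoid $A$.
Define a graph $L$ whose vertices are the edges of $G$, together with a {\it terminal} $z_{u,e}$ for every edge $e$ of $H$ and each end $u$ of $e$.
Two edges of $G$ are adjacent in $L$ if they share an end outside $A$, and $z_{u,e}$ is adjacent to the edges of $G$ incident with $u$.

For the $B_i$ avoiding $A$, the sets $E(B_i)$ induce disjoint, connected and pairwise adjacent subgraphs of $L$.
For each such $i$, the paths that link $A$ to $V(B_i)$ give disjoint paths in $L$, one from each terminal, each ending at a neighbor of $E(B_i)$.
So Theorem \ref{link} applies, and gives disjoint paths in $L$ from $z_{u,e}$ to $z_{v,e}$ for all $e=uv\in E(H)$.
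The interior of such a path consists of edges of $G$, and contains the edge set of a $u$--$v$ path of $G$ with no internal vertex in $A$.
These paths form a strong $H$-immersion, a contradiction.

Hence Statement 2 holds.
Suppose that one of its sets $W$ is disjoint from $B_i$.
The image of every row and every column of the grid meets $B_i$, so if it meets $W$, then it contains an edge of $\delta(W)$.
Thus $W$ meets at most $f_0$ rows and at most $f_0$ columns, and contains at most $f_0^2$ branch vertices.
The last bound also holds for the sets with one vertex.
Let $U$ be the complement of the union of all the sets.
\end{pf}

\begin{pf}[Proof of Theorem \ref{bdd}]
We may assume that $H$ is loopless.
Since $\chi_*(3)=2$, we may assume that $d\geq4$.
Put $k=\chi_*(d-1)\geq2$.
By Lemmas \ref{easy} and \ref{tight}, it suffices to color a $d$-tight graph $G$ of the class.
Let $Y$ be its set of vertices of degree at least $d$, and let $f$ be given by Lemma \ref{cutoff}.

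It is enough to color the subgraph induced by the vertices of degree at least $4$.
Indeed, extend such a coloring to $G$ with as few monochromatic edges as possible.
Then each vertex of degree at most $3$ is incident with at most one monochromatic edge, so the clustering grows by a factor of at most $\theta+1$.
Let $G_1$ be a component of that subgraph.

Consider partitions of $V(G_1)$ in which each part $P$ induces a connected graph, satisfies $|\delta_{G_1}(P)|\leq f$, and either has one vertex or is disjoint from $Y$.
The partition into single vertices is of this kind.
Choose such a partition with the fewest parts.
Let $Q$ be the simple graph obtained from $G_1$ by contracting the parts.
Its maximum degree is at most $f$.

\medskip
\noindent{\bf Claim:} $Q$ has bounded tree-width.

\medskip
\noindent{\bf Proof of Claim:}
Otherwise $Q$ contains a large wall.
Since walls are subcubic and parts are connected, this wall lifts to a wall in $G_1$ whose diagonal vertices lie in distinct parts.
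These vertices are pairwise $4$-edge-connected in $G$, because $G$ is $d$-tight.
Apply Theorem \ref{grid} with $g=f+2$, then apply Lemma \ref{cutoff}, and intersect the resulting set with $V(G_1)$.
We obtain $U\subseteq V(G_1)\setminus Y$ with $|\delta_{G_1}(U)|\leq f$ that meets more than $f(f+1)$ parts.

At most $f$ parts meet both $U$ and its complement, and they are disjoint from $Y$.
Take these parts $P$ in turn.
By (\ref{posi}), we can replace either $U$ by $U\setminus P$ or $P$ by $P\setminus U$ so that both sets still have at most $f$ boundary edges in $G_1$.
At the end, the union of the parts that met the original $U$ is divided into at most $f+1$ sets, each avoiding $Y$ and having at most $f$ boundary edges.
Since $G_1$ is connected, each of these sets induces at most $f$ components.
Using these components as parts gives a partition with fewer parts, a contradiction.
$\Box$

\medskip
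By Theorem \ref{twcol}, $Q$ has a $2$-coloring with bounded clustering.
Every part $P$ induces a graph of maximum degree at most $d-1$.
So by Lemma \ref{easy}, $G_1[P]$ has a $k$-coloring with bounded clustering in which all vertices incident with $\delta_{G_1}(P)$ have the color of $P$ in $Q$.
In the union of these colorings, a monochromatic component meets a bounded number of parts, and meets each part $P$ in at most $f$ monochromatic components of $G_1[P]$.
\end{pf}

\section{Proof of Theorem \ref{main}}\label{sec:main}

The following lemma allows a bounded number of vertices of large degree.
It saves a color over \cite{liu} by reusing the colors of those vertices on maximal stable sets.

\begin{lemma}\label{extend}
Let $H$ have maximum degree $d$, let $j,f,\theta$ be positive integers, let $r\in\{1,2\}$, and let $k\geq\max\{2,\chi_*(d-1),\chi_*(j-1-r)+r\}$.
Let $G$ have no strong $H$-immersion.
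Let $X\subseteq Z\subseteq V(G)$ and $F\subseteq E(G)$, where $|Z|,|F|\leq f$ and every vertex outside $X$ has degree at most $\theta$.
Let $c$ be a $k$-coloring of $Z$.
Suppose that for every component $K$ of $G-F$ meeting $X$, the vertices of $K-X$ have degree less than $j$, and $c$ uses at most $r$ colors on $V(K)\cap X$.
Then $c$ extends to a $k$-coloring of $G$ with bounded clustering.
\end{lemma}

\begin{pf}
By Lemma \ref{easy}, it suffices to extend $c|_X$ to $G-F$.
Theorem \ref{bdd} colors the components avoiding $X$.
For any other component $K$, choose $r$ colors that include those on $V(K)\cap X$.
For each of these colors in turn, assign it to a maximal stable set among the uncolored vertices of $K$ that have no neighbor of that color.
Each monochromatic component so far is a single vertex or lies in $X$.
Each uncolored vertex has a neighbor in each of the $r$ colors.
So the uncolored vertices induce a graph of maximum degree at most $j-1-r$, which is empty if this number is negative.
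Color it with $\chi_*(j-1-r)$ other colors.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
If $H$ is a forest with $d_1\leq2$ and $d_2\leq1$, then it is immersed in every long path and in every large star.
So connected graphs with no $H$-immersion have bounded order, and $\chi_*(H)=1$.
Otherwise either all paths or all stars are $H$-immersion free, and $\chi_*(H)\geq2$.

The other lower bounds are as in \cite{liu}.
Graphs of maximum degree less than $d_1$ have no $H$-immersion, so $\chi_*(H)\geq\chi_*(d_1-1)$.
Suppose that $d_2\geq2$, and fix $N$.
Choose a graph $L$ of maximum degree at most $d_2-2$ that needs $\chi_*(d_2-2)$ colors for clustering $N$.
Join a new vertex to all vertices of $N$ disjoint copies of $L$.
At most one vertex of the resulting graph has degree at least $d_2$, so there is no $H$-immersion.
In a coloring with clustering $N$, some copy of $L$ misses the color of the new vertex.
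Hence $\chi_*(H)\geq\chi_*(d_2-2)+1$.

For the upper bound, put $j=\max\{d_2,2\}$ and $k=\max\{\chi_*(d_1-1),\chi_*(j-2)+1\}$.
This $k$ is the value claimed in the theorem.
Subdividing the loops of $H$ changes neither $d_1$ nor $j$, so assume that $H$ is loopless.
Put $h=|V(H)|$ and $\theta=\max\{2|E(H)|,j\}$.
By Lemma \ref{tight}, it suffices to show that the $\theta$-tight graphs $G$ with no $H$-immersion are robustly $k$-colorable.

Let $X$ be the set of vertices of $G$ of degree at least $\theta$.
We have $|X|\leq h$.
Otherwise choose $x\in X$ and identify $V(H)$ with a subset of $X\setminus\{x\}$.
By tightness and Menger's theorem, there are edge-disjoint paths to $x$, with $\deg_H u$ paths from each $u\in V(H)$.
Pairing these paths according to the edges of $H$ gives an $H$-immersion.

Let $Y$ be the set of vertices outside $X$ of degree at least $j$.
They are pairwise $j$-edge-connected.
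For $x\in X$, no $h$ vertices of $Y$ are $j$-linked to $\{x\}$.
Otherwise we could map a vertex of $H$ of degree $d_1$ to $x$, map the other vertices into the linked set, and represent each edge of $H$ using one or two of the linking paths.
By Lemma \ref{star}, a bounded set $F_x$ of edges separates $x$ from $Y$.

Given a bounded set $Z$ of vertices, assign one color to all of $X\cup Z$.
Lemma \ref{extend}, with $r=1$ and $F=\bigcup_{x\in X}F_x$, extends this to a $k$-coloring of $G$ with bounded clustering.
\end{pf}

\section{Application to strong immersions}\label{sec:strong}

When only strong immersions are excluded, a tight graph can have arbitrarily many vertices of large degree.
The following theorem arranges them along a path.

\begin{theorem}[{Dvo\v{r}\'ak and Wollan \cite[Theorem 1]{dw}}]\label{dw}
For every graph $H$ there is an $\alpha$ such that the following holds.
Let $G$ have no strong $H$-immersion, and let $X$ be a set of pairwise $\alpha$-edge-connected vertices of $G$.
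Then there are a set $A\subseteq X$ with $|A|\leq\alpha$, an ordering $x_1,\dots,x_n$ of $X\setminus A$, and a partition of $V(G)\setminus X$ into possibly empty sets $B_0,\dots,B_n$, such that the sequence
$$B_0,\{x_1\},B_1,\dots,\{x_n\},B_n$$
has the following properties.
\begin{enumerate}
\item For each $i$, the set of edges joining a term before $\{x_i\}$ to a term after $\{x_i\}$, called the $x_i$-cut, has size less than $\alpha$.
\item Each vertex of $A$ has neighbors in at most $\alpha$ terms.
\end{enumerate}
\end{theorem}

\begin{pf}[Proof of Theorem \ref{strong}]
We first prove the upper bound.
Put $j=\max\{d^*(H),2\}$ and $k=\max\{\chi_*(d-2)+1,\chi_*(j-3)+2\}$.
This is the claimed bound, and $k\geq\max\{2,\chi_*(d-1)\}$.
Subdividing the loops of $H$ changes neither $d$ nor $j$, so assume that $H$ is loopless.
Put $h=|V(H)|$, take $\alpha\geq1$ from Theorem \ref{dw}, and put $\theta=\max\{\alpha,d,j\}$.
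By Lemma \ref{tight}, it suffices to consider a $\theta$-tight graph $G$ with no strong $H$-immersion and a bounded set $Z\subseteq V(G)$, and to find a $k$-coloring with bounded clustering that is constant on $Z$.

Call the vertices of degree at least $\theta$ {\it hubs}, and apply Theorem \ref{dw} to the set of hubs.
For $0\leq i\leq n$, let $\Gamma_i=G[B_i\cup\{x_i,x_{i+1}\}]$, omitting $x_0$ and $x_{n+1}$.
Call an edge of $G-A$ {\it long} if it lies in no $\Gamma_i$.
A long edge incident with $B_i$ lies in the $x_i$-cut or the $x_{i+1}$-cut, and a long edge incident with $x_i$ lies in the $x_{i-1}$-cut or the $x_{i+1}$-cut.
So each $B_i$ and each $x_i$ is incident with fewer than $2\alpha$ long edges.

Put $m=|E(H)|+\theta+j$.
Call an index $i$ with $1\leq i\leq n-1$ {\it hard} if
\begin{itemize}
\item[(a)] $x_i$ and $x_{i+1}$ are $m$-edge-connected in $\Gamma_i$, and
\item[(b)] $\Gamma_i$ has $j$ edge-disjoint paths from some vertex $u_i\in B_i$ to $\{x_i,x_{i+1}\}$.
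\end{itemize}

\noindent{\bf Claim 1:} There are no $2h-1$ consecutive hard indices.

\medskip
\noindent{\bf Proof of Claim 1:}
Suppose otherwise, and shift the indices so that $1,\dots,2h-1$ are hard.
Let $i$ be one of them.
In $\Gamma_i$, a set avoiding $x_{i+1}$ has at least $m$ boundary edges if it contains $x_i$, and at least $j$ if it contains $u_i$ but not $x_i$.
By Menger's theorem, $\Gamma_i$ has $m$ edge-disjoint paths to $x_{i+1}$, of which $j$ start at $u_i$ and the others start at $x_i$.
Since $\deg u_i<\theta$, at least $|E(H)|$ of the paths from $x_i$ avoid $u_i$.
Reserve one of these for each edge of $H$.

The set $S$ of vertices of $H$ of degree greater than $j$ is linear.
In a corresponding ordering of $S$, edges within $S$ join consecutive vertices, and the neighbors of each component of $H-S$ are confined to at most two consecutive vertices.
So this ordering extends to an ordering $w_1,\dots,w_h$ of $V(H)$ in which no vertex of $S$ lies strictly between the ends of an edge.

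Map $w_a$ to $x_{2a}$ if $w_a\in S$, and to $u_{2a-1}$ otherwise.
For an edge $w_aw_b$ with $a<b$, go from $x_{2a}$ to $x_{2b}$ along the reserved paths.
If $w_a\notin S$, attach an unused path from $u_{2a-1}$ to $x_{2a}$, and do likewise for $w_b$.
There are enough such paths, because vertices outside $S$ have degree at most $j$.
The resulting trails are edge-disjoint, and the trail for $w_aw_b$ contains no branch vertex other than the images of $w_a$ and $w_b$.
This gives a strong $H$-immersion, a contradiction.
$\Box$

\medskip
Let $I$ consist of $0$, $n$, and the indices $i$ for which $\Gamma_i$ contains a vertex of $Z$ or a neighbor of $A$.
The size of $I$ is bounded.
Let $\Gamma^*$ be induced by $A\cup\bigcup_{i\in I}V(\Gamma_i)$.
Call $\Gamma^*$ and the graphs $\Gamma_i$ with $i\notin I$ {\it cells}.
Every vertex lies in a cell, every edge is long or lies in a cell, and different cells share only hubs.
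Call the hubs, the vertices of $Z$ and the ends of long edges {\it terminals}.
Each cell has a bounded number of terminals.
Let $Q$ be the simple graph on the terminals in which two terminals are adjacent if they lie in a common cell or are joined by a long edge.

\medskip
\noindent{\bf Claim 2:} $Q$ has a $2$-coloring $c$ with bounded clustering that is constant on the terminals of $\Gamma^*$ and satisfies $c(x_i)=c(x_{i+1})$ for every hard $i$.

\medskip
\noindent{\bf Proof of Claim 2:}
The maximum degree of $Q$ is bounded.
So is its tree-width: in a path-decomposition, let the $i$th bag consist of the terminals of $\Gamma^*$, the terminals of $\Gamma_i$, and the ends of the edges of the $x_i$-cut and the $x_{i+1}$-cut.
Contract the edges of $Q$ between terminals of $\Gamma^*$, and the edges $x_ix_{i+1}$ with $i$ hard.
By Claim 1, each vertex of the resulting minor represents a bounded number of terminals.
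So this minor has bounded maximum degree and bounded tree-width.
Color it by Theorem \ref{twcol}, and pull the coloring back to $Q$.
$\Box$

\medskip
\noindent{\bf Claim 3:} In every cell $\Gamma$, the colors of the terminals extend to a $k$-coloring of $\Gamma$ with bounded clustering.

\medskip
\noindent{\bf Proof of Claim 3:}
Let $Y$ be the set of non-hubs of degree at least $d$ in $G$.
If $h$ vertices of $Y$ were $d$-linked to a hub $x$, then pairing the linking paths would give a strong $H$-immersion.
So by tightness and Lemma \ref{star}, a bounded set $F_x$ of edges separates $x$ from $Y$.
Let $F$ be the union of the sets $F_x\cap E(\Gamma)$ over the hubs $x$ of $\Gamma$.
If all hubs of $\Gamma$ have the same color, apply Lemma \ref{extend} to $\Gamma$ with this $F$, with $r=1$, and with $d$ as the degree threshold.

Otherwise $\Gamma=\Gamma_i$, where $i\notin I$ is not hard.
If (a) fails, add to $F$ a set of fewer than $m$ edges separating $x_i$ from $x_{i+1}$ in $\Gamma_i$.
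Each component of $\Gamma_i-F$ then has at most one hub, and Lemma \ref{extend} applies as before.

It remains to treat the case that (b) fails.
Let $Y'$ be the set of vertices of $B_i$ of degree at least $j$ in $G$.
Suppose that $2\alpha$ of them are $j$-linked to $\{x_i,x_{i+1}\}$ in $G$.
Since $i\notin I$, a linking path can leave $\Gamma_i$ only through a long edge incident with $B_i$.
There are fewer than $2\alpha$ such edges, so one of the vertices has all its $j$ paths in $\Gamma_i$, and (b) holds.
This contradiction and Lemma \ref{star} show that a bounded set of edges separates $Y'$ from $\{x_i,x_{i+1}\}$.
Apply Lemma \ref{extend} with this set, with $r=2$, and with threshold $j$.
$\Box$

\medskip
The colorings from Claim 3 combine into a $k$-coloring of $G$ that is constant on $Z$.
A monochromatic component without terminals lies in one cell.
The terminals of any other monochromatic component induce a connected monochromatic subgraph of $Q$, so their number is bounded.
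Each remaining vertex of that component lies, within its cell, in the monochromatic component of one of these terminals.
Since a terminal lies in at most three cells, the clustering is bounded.
This proves the upper bound.

Now suppose that $d\geq2$ and two vertices of $H$ have degree $d$.
By Theorem \ref{main}, $\chis(H)\geq\chi_*(H)\geq\chi_*(d-2)+1\geq2$.
So it remains to show that $\chis(H)\geq\chi_*(d^*-3)+2$ when $d^*=d^*(H)\geq3$.
We use the graph from \cite[Proposition 6.2]{liu}.
Fix $N$, and let $L$ have maximum degree at most $d^*-3$ and need $\chi_*(d^*-3)$ colors for clustering $N$.
Start with a path $v_1\dots v_{N+1}$.
For each $i\leq N$, add $2N-1$ new copies of $L$ and join all their vertices to $v_i$ and $v_{i+1}$.

A strong $H$-immersion in this graph would map the vertices of degree at least $d^*$ into the path.
Since each $v_b$ separates the earlier vertices of the path from the later ones, these vertices would form a linear set in $H$, contrary to the definition of $d^*$.
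On the other hand, in a coloring with clustering $N$, some $v_i$ and $v_{i+1}$ have different colors, and some copy of $L$ joined to them misses both colors.
So at least $\chi_*(d^*-3)+2$ colors are used.
\end{pf}

\begin{pf}[Proof of Corollary \ref{plusone}]
The first inequality is immediate, and both numbers are $1$ if $H$ has no edges.
Otherwise let $d_1,d_2$ be as in Theorem \ref{main}.
A set with at most one vertex is linear, so $d^*(H)\leq d_2$.
By Theorems \ref{strong} and \ref{main},
$$\chis(H)\leq\max\{\chi_*(d_1-1),\ \chi_*(d_2-2)+1\}+1\leq\chi_*(H)+1.$$
\end{pf}

\section{Concluding remarks}\label{sec:rem}

Theorem \ref{main} reduces the problem for every excluded immersion to the problem for bounded maximum degree, which Theorem \ref{quarter} solves asymptotically.
We have not determined $\chi_*(\Delta)$ exactly.
The lower bound in (\ref{known}) is exact for $1\leq\Delta\leq8$, and it now also has the correct leading term.

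\begin{question}
Is $\chi_*(\Delta)=\lfloor(\Delta+6)/4\rfloor$ for every $\Delta\geq1$?
\end{question}

For strong immersions, Theorem \ref{strong} is exact when $H$ has at least two vertices of maximum degree $d\geq2$.
When $H$ has only one such vertex, Corollary \ref{plusone} leaves the two possibilities $\chi_*(H)$ and $\chi_*(H)+1$, and we do not decide between them in general.

\end{document}
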